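\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ann}{\operatorname{ann}}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{Bounded Cohen--Macaulay Type over Arbitrary Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the one-dimensional Cohen--Macaulay (CM) local rings of bounded CM type, with no hypothesis on the characteristic or the residue field, and we find the exact bound when the type is infinite. Leuschke and Wiegand obtained the classification for equicharacteristic rings with infinite residue field. In mixed characteristic new rings appear. The first section treats complete rings, and the second removes completeness. The third section allows any dimension. There we show that bounded CM type always ascends to the completion, that it implies countable CM type, and that it implies finite CM type exactly when the completion has an isolated singularity. We also show that it need not descend from the completion in dimension two.
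\end{abstract}

\maketitle

A Cohen--Macaulay (CM) local ring $(R,\m,k)$ has \emph{bounded CM type} if its indecomposable maximal Cohen--Macaulay (MCM) modules have bounded multiplicity. It has \emph{finite} or \emph{countable} CM type if they form finitely or countably many isomorphism classes. Leuschke and Wiegand \cite[Theorem 2.4]{LW} proved that a one-dimensional equicharacteristic $R$, with $k$ infinite, has bounded but infinite CM type if and only if $\hat R$ is $k[[X,Y]]/(Y^2)$, or $T=k[[X,Y]]/(XY^2)$, or $\End_T(\m_T)$. In their survey \cite[\S2]{survey} they raise two problems: to remove the assumption on $k$, and to decide whether bounded CM type descends from the completion in higher dimensions. For hypersurfaces of dimension one, a classification allowing mixed characteristic was announced by Baeth \cite{Baeth}; see also \cite{KLT}.

In \S\S1 and 2 we remove both hypotheses from the classification. The result is Theorem~\ref{summary}. It is not enough to replace $k[[X,Y]]$ by a regular local ring in the list above, since that misses rings such as $\mathbb Z_p[[X,Y]]/(pX,pY,Y^2)$. In \S3 we prove ascent to the completion (Theorem~\ref{ascent}) and the first Brauer--Thrall theorem (Theorem~\ref{BT}) for all CM local rings. These were proved in \cite[Theorems 3.3 and 3.4]{LW} for excellent isolated singularities, the latter only in equal characteristic with $k$ perfect. We then show that bounded CM type implies countable CM type (Theorem~\ref{countable}), and we answer the question on descent in the negative (Theorem~\ref{nodescent}).

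All modules are finitely generated. We write $\nu$, $\ell$ and $\e$ for the minimal number of generators, the length and the multiplicity, and $N\mid M$ if $N$ is isomorphic to a direct summand of $M$. An MCM module satisfies $\nu(M)\le \e(M)\le \e(R)\nu(M)$, so boundedness can be tested with $\nu$. We use the following facts freely. If $\hat N\mid\hat M$ then $N\mid M$, and if $\hat N\cong \hat M$ then $N\cong M$ \cite[(1.2)]{W01}. Finite CM type descends from $\hat R$ to $R$ \cite[(1.4)]{W98} and ascends from $R$ to $\hat R$ \cite{DKLO}. A complete CM ring of finite CM type has at most an isolated singularity \cite{Aus}.

\section{Complete rings of dimension one}

Let $(R,\m,k)$ be a one-dimensional CM local ring with total quotient ring $K$. A module $M$ has \emph{constant rank} $r$ if $K\otimes_R M\cong K^r$. A \emph{finite birational extension} of $R$ is a module-finite $R$-subalgebra of $K$. We use the Drozd--Ro\u\i ter conditions in the following form:
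\begin{itemize}
\item[(DR)] $\e(R)\le 3$, and $\m S/\m$ is a cyclic $R$-module for every finite birational extension $S$ with $\nu_R(S)=3$.
\end{itemize}
We need three known results, none of which restricts the characteristic or the residue field.

\begin{prop}\label{known}
Let $(R,\m,k)$ be a one-dimensional CM local ring.
\begin{enumerate}
\item \cite[Proposition 1.2]{LW} If \textup{(DR)} fails, then there are indecomposable MCM modules of every constant rank $r\ge1$.
\item \cite{CWW}, \cite[Chapter 4]{book} If $R$ is complete and reduced and satisfies \textup{(DR)}, then $R$ has finite CM type.
\item \cite[(7.2)]{Bass}, \cite[Lemma 1.3]{LW} If $R$ is Gorenstein and $E=\End_R(\m)$ is local, then the indecomposable MCM $R$-modules are $R$ and the indecomposable MCM $E$-modules.
\end{enumerate}
\end{prop}

Statement (2), due to Drozd--Ro\u\i ter, Green--Reiner, Wiegand and \c Cimen, is usually phrased in terms of the normalization $S$. For this $S$ one has $\nu_R(S)=\e(R)$, and cyclicity is automatic when $\e(R)\le2$.

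Let $Q$ denote any two-dimensional complete regular local ring, and $X,Y$ any regular system of parameters of $Q$. We consider three classes of rings:
\begin{itemize}
\item[(A)] $Q/(Y^2)$;
\item[(D)] $Q/(XY^2)$;
\item[(F)] fiber products $V\times_k A$, where $V$ is a complete discrete valuation ring and $A$ is in class (A), both with residue field $k$.
\end{itemize}
For the fiber products of \emph{finite} CM type, see \cite{NSTV}.

We first describe the MCM modules over these rings. Over power series rings, classes (A) and (D) were treated in \cite[\S4]{BGS}. Our method is the reduction to a matrix problem that is familiar from the reduced case \cite[Chapters 3 and 4]{book}.

Let $A=Q/(Y^2)$, and let $x,y$ be the images of $X,Y$. For $0\le n<\infty$ let $N_n$ be the ideal generated by $u_n=x^n$ and $v_n=y$. Its defining relations are $yu_n=x^nv_n$ and $yv_n=0$. Let $N_\infty\cong A/yA$ be the ideal generated by $w=y$. These ideals are indecomposable, since the total quotient ring of $A$ is uniserial. They are pairwise non-isomorphic, since $\ell((0:_{N_n}y)/yN_n)=n$. A bar over a module denotes reduction modulo the maximal ideal.

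\begin{lemma}\label{subspace}
Let $N$ be an MCM $A$-module and $W$ a subspace of $\bar N$. There is a decomposition $N=\bigoplus_i N^{(i)}$ such that each $N^{(i)}$ is isomorphic to some $N_n$, $0\le n\le\infty$, and $W=\bigoplus_i\bigl(W\cap\bar{N^{(i)}}\bigr)$.
\end{lemma}

\begin{proof}
The modules $yN\subseteq(0:_Ny)$ are free over the discrete valuation ring $A/yA$. Choose a basis $v'_1,\dots,v'_t$ of $(0:_Ny)$ such that $x^{n_1}v'_1,\dots,x^{n_s}v'_s$ is a basis of $yN$, and choose $u'_i\in N$ with $yu'_i=x^{n_i}v'_i$. The $u'_i$ and $v'_i$ generate $N$. Multiplying a relation $\sum a_iu'_i+\sum b_iv'_i=0$ by $y$ shows that each $a_i$ lies in $yA$. Hence all relations follow from $yu'_i=x^{n_i}v'_i$ and $yv'_i=0$, and we may write $N=\bigoplus_{0\le n\le\infty}N_n^{m_n}$.

Order the minimal generators of the $N_n$ as follows:
\[
u_0<u_1<u_2<\cdots<w<\cdots<v_2<v_1 .
\]
Then $\bar N=\bigoplus_\sigma B_\sigma$, where $B_\sigma$ is spanned by the copies of the generator $\sigma$. Consider the maps
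\begin{align*}
x^{m-n}&\colon N_n\to N_m &&(0\le n<m<\infty),\\
y/x^n&\colon N_n\to N_\infty &&(0\le n<\infty),\\
\text{inclusion}&\colon N_m\to N_n &&(1\le n<m\le\infty).
\end{align*}
Modulo the maximal ideal they send $u_n$ to $u_m$, $u_n$ to $w$, and $v_m$ (or $w$) to $v_n$, respectively. Each kills the other minimal generator of its source, if there is one. Composing them gives such a map for every pair $\sigma<\tau$. So every linear map $\theta$ on $\bar N$ with $\theta(B_\sigma)\subseteq\bigoplus_{\tau>\sigma}B_\tau$ for all $\sigma$ lifts to an endomorphism of $N$. By Nakayama's lemma, $1+\theta$ lifts to an automorphism.

Choose a basis of $W$ in echelon form. Its vectors have the form $b+b'$, with $b\in B_\sigma$ and $b'\in\bigoplus_{\tau>\sigma}B_\tau$, and the leading terms $b$ are linearly independent. Some $\theta$ as above sends each $b$ to the corresponding $b'$. After applying $(1+\theta)^{-1}$ we may therefore assume $W=\bigoplus_\sigma W_\sigma$ with $W_\sigma\subseteq B_\sigma$.

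For $1\le n<\infty$, both $B_{u_n}$ and $B_{v_n}$ are copies of $k^{m_n}$, and $\mathrm{GL}_{m_n}(A)$ acts on the two in the same way. Some basis of $k^{m_n}$ contains bases of both $W_{u_n}$ and $W_{v_n}$, and it lifts to the required decomposition of $N_n^{m_n}$. For $n=0$ and $n=\infty$ the same argument applies with only one subspace.
\end{proof}

A ring $R$ in one of the three classes has a minimal prime $P$ with $\ell(R_P)=2$. In classes (D) and (F) it has one other minimal prime $P'$, and $R_{P'}$ is a field. We say that an MCM module $M$ has \emph{signature} $(a,b,c)$ if
\[
M_{P'}\cong R_{P'}^a\qquad\text{and}\qquad M_P\cong R_P^b\oplus (R_P/PR_P)^c,
\]
with $a=0$ in class (A). Since $R/P$ and $R/P'$ are discrete valuation rings, $\e(M)=a+2b+c$.

\begin{prop}\label{signatures}
Let $R$ be in class \textup{(A)}, \textup{(D)} or \textup{(F)}. The signature of an indecomposable MCM $R$-module is one of
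\[
(1,0,0),\quad(0,1,0),\quad(1,1,0),\quad(2,1,0),\quad(0,0,1),\quad(1,0,1).
\]
In classes \textup{(D)} and \textup{(F)}, both $(0,1,0)$ and $(2,1,0)$ occur.
\end{prop}

\begin{proof}
Class (A) is covered by Lemma~\ref{subspace}. Let $R=V\times_kA$, and let $M\not\cong V$ be an indecomposable MCM module. Inside $K\otimes_RM$ we have $(V\times A)M=F\oplus N$, with $F$ free over $V$ and $N$ MCM over $A$. Since $\m=\m_V\times\m_A$ is an ideal of $V\times A$, we get $\m M=\m_VF\oplus\m_AN$. Thus $M$ is the preimage of the subspace $H=\bar M$ of $\bar F\oplus\bar N$, and $H$ projects onto both summands.

A basis vector of $F$ whose image lies in $H$ would split off a copy of $V$ from $M$. So $H\cap\bar F=0$, and $H$ is the graph of a surjection $\bar N\to\bar F$. Call its kernel $W$. A decomposition of $(N,W)$ as in Lemma~\ref{subspace} induces one of $\bar F\cong\bar N/W$. This lifts to $F$ and so decomposes $M$. Hence $N\cong N_n$ for some $n$, and $a=\dim_k\bar F\le\nu(N_n)$. This gives the list.

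The module $A$ has signature $(0,1,0)$. Taking $N=N_1$, $F=V^2$ and $W=0$ gives a module $M$ of signature $(2,1,0)$. In any decomposition of this $M$ into two summands, one summand vanishes at $P$. That summand lies in $M\cap F=\m_VF\subseteq\m M$, so it is zero. Thus $M$ is indecomposable.

Finally let $T=Q/(XY^2)$, and put $E=Q/(X)\times_kQ/(Y^2)$. The rings $T\subset E$ have colengths $2$ and $1$ in $Q/(X)\times Q/(Y^2)$. Therefore $\m_TE\subseteq T\cap\m_E=\m_T$. As $T$ is Gorenstein, $\ell((T:\m_T)/T)=1$, and so $E=\End_T(\m_T)$. Now apply Proposition~\ref{known}(3), noting that $T$ has signature $(1,1,0)$.
\end{proof}

The next lemma detects failure of (DR).

\begin{lemma}\label{fail}
Let $R$ be a one-dimensional CM local ring with $\e(R)=3$. Suppose there are a finite birational extension $S$ and an element $t\in\m$ with $\m\subseteq tR+\m^2S$. Then \textup{(DR)} fails.
\end{lemma}

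\begin{proof}
By Nakayama's lemma $\m S=tS$. Hence $t$ is a nonzerodivisor, and $\nu_R(S)=\ell(S/tS)=\e_R(S)=3$. The module $\m S/\m$ maps onto the vector space
\[
\m S/(\m+\m^2S)=tS/(tR+t^2S)\cong S/(R+tS),
\]
which has dimension two.
\end{proof}

\begin{thm}\label{complete}
The following are equivalent for a complete, non-reduced, one-dimensional CM local ring $R$:
\begin{enumerate}
\item $R$ has bounded CM type;
\item $R$ satisfies \textup{(DR)};
\item $R$ is in class \textup{(A)}, \textup{(D)} or \textup{(F)}.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions~\ref{signatures} and \ref{known}(1) give (3)$\Rightarrow$(1)$\Rightarrow$(2). Assume (2). We have $\e(R)=\sum_P\ell(R_P)\e(R/P)\le3$, the sum being over the minimal primes. Some $P$ has $\ell(R_P)\ge2$. Then $\e(R/P)=1$, so $R/P$ is a discrete valuation ring. There are three cases.

\textbf{Case 1}: $\e(R)=2$. Then $\nu(\m)=2$. By Cohen's structure theorem $R=Q/(f)$, where $f$ has order two and has a repeated factor. So $R$ is in class (A).

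\textbf{Case 2}: $\ell(R_P)=3$. Then $P$ is nilpotent, and $\m=tR+P$ for a nonzerodivisor $t$. The ring $S=R[t^{-2}P]$ is a finite birational extension with $P\subseteq t^2S$. By Lemma~\ref{fail}, this contradicts (DR).

\textbf{Case 3}: $\ell(R_P)=2$, and there is one other minimal prime $P'$. Then $R_{P'}$ is a field and $V=R/P'$ is a discrete valuation ring. Put $I=\Ker(R\to R_P)$ and $A=R/I$. By Case 1, $A$ is in class (A); choose $x,y\in A$ as before. Since $I\cap P'=0$, we have $R=V\times_CA$, where $C=R/(I+P')$ is an Artinian quotient of $V$. If $C=k$, then $R$ is in class (F). Assume $\ell(C)\ge2$.

Suppose that $y$ maps into $\m_C^2$. Put $A'=A[y/x^2]$ and $S=V\times A'$, so that $\m^2S=\m_V^2\times x^2A'$. Choose $t\in\m$ with image $x$ in $A$. Modulo $tR$, every element of $\m$ has the form $(v,ay)$. Here $v$ maps into $\m_C^2$, so $v\in\m_V^2$ because $\ell(C)\ge2$. Also $ay\in x^2A'$. Thus $\m\subseteq tR+\m^2S$, and Lemma~\ref{fail} again contradicts (DR).

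Hence the image of $y$ generates $\m_C$, and $y^2=0$ gives $\ell(C)=2$. After subtracting a multiple of $y$ from $x$, we may assume that $x$ maps to zero in $C$. Comparing lengths, $C=A/xA$. The element $\xi=(0,x)$ therefore generates $\Ker(R\to V)$. Any $\eta\in R$ that lifts $y$ maps to a uniformizer of $V$. So $\m=(\xi,\eta)$ and $\xi\eta^2=0$. Write $R=Q/(f)$, with $X,Y$ lifting $\xi,\eta$. Then $f$ divides $XY^2$ and has order $\e(R)=3$, so $R$ is in class (D).
\end{proof}

\begin{eg}\label{new}
If $R$ contains a field, a choice of coefficient field identifies the three classes with the three rings of \cite{LW}, whether or not $k$ is infinite. On the other hand, consider
\[
R=\mathbb Z_p[[X,Y]]/(pX,pY,Y^2)=\mathbb Z_p\times_{\mathbb F_p}\mathbb F_p[[X,Y]]/(Y^2).
\]
This ring is in class (F) and is not a hypersurface. Nor is it $\End_T(\m_T)$ for any $T=Q/(XY^2)$. If it were, its two primary components $\mathbb Z_p$ and $\mathbb F_p[[X,Y]]/(Y^2)$ would have the common quotient $Q/(X,Y^2)$ of length two. That quotient would have characteristic both $p^2$ and $p$.
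\end{eg}

\section{Passing to and from the completion in dimension one}

Throughout this section $(R,\m,k)$ is a one-dimensional CM local ring. An $\hat R$-module is \emph{extended} if it is isomorphic to the completion of an $R$-module. We use \cite[Proposition 2.1]{LW}: if two $\hat R$-modules become isomorphic over the total quotient ring of $\hat R$, and one is extended, then so is the other. For the rings of \S1, this says that whether an MCM module is extended depends only on its signature. The next proof follows the plan of \cite[Theorem 2.3]{LW}, with Proposition~\ref{signatures} replacing the matrices of \cite{BGS}.

\begin{prop}\label{descent}
Suppose $\hat R$ is in class \textup{(A)}, \textup{(D)} or \textup{(F)}. The largest multiplicity of an indecomposable MCM $R$-module is $2$ in class \textup{(A)}. In classes \textup{(D)} and \textup{(F)} it is $6$ if $R$ is a domain and $4$ otherwise.
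\end{prop}

\begin{proof}
Let $P,P'$ be the minimal primes of $\hat R$ as in \S1, omitting $P'$ in class (A). Their contractions $\p,\p'$ are the minimal primes of $R$. By flatness $R_{\p'}$ is a field, and $\ell(R_\p)\,\ell(\hat R_P/\p\hat R_P)=2$.

Suppose first that $\hat R$ is in class (A) or that $\p\ne\p'$. The completions of $R/\Ker(R\to R_\p)$ and of $R/\p'$ have signatures $(0,1,0)$ and $(1,0,0)$. If $R_\p$ is a field, it follows that an MCM $\hat R$-module is extended exactly when $c=0$. If $\ell(R_\p)=2$, the completion of $R/\p$ has signature $(0,0,1)$, and every MCM $\hat R$-module is extended. In both cases, direct summands of extended MCM modules are extended. So indecomposable MCM $R$-modules have indecomposable completions. By Proposition~\ref{signatures}, the largest multiplicity is $2$ in class (A), attained by $R$. It is $4$ in the other classes, attained in signature $(2,1,0)$.

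Suppose now that $\p=\p'$. Then $R$ is a domain, and the extended MCM modules are those with $a=b$ and $c=0$. Let $M$ be an indecomposable MCM $R$-module. Each indecomposable summand of $\hat M$ has $c=0$, $b\le1$ and $a-b\in\{-1,0,1\}$, and the values of $a-b$ add up to zero. So one summand, or the sum of two, is extended. As $M$ is indecomposable, this extended summand is all of $\hat M$. Thus $M$ has rank at most two, and $\e(M)\le6$.

The direct sum of indecomposables of signatures $(0,1,0)$ and $(2,1,0)$ is extended, while neither summand is. By the Krull--Schmidt theorem over $\hat R$, it is the completion of an indecomposable module of multiplicity $6$.
\end{proof}

The value $6$ does occur, since $\mathbb C[[X,Y]]/(XY^2)$ is the completion of a domain \cite{Lech}. We can now state the classification in full.

\begin{thm}\label{summary}
The following are equivalent for any one-dimensional CM local ring $R$:
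\begin{enumerate}
\item $R$ has bounded CM type;
\item for some $r\ge1$, there is no indecomposable MCM $R$-module of constant rank $r$;
\item $R$ satisfies \textup{(DR)};
\item $\hat R$ has bounded CM type;
\item $R$ has finite CM type, or $\hat R$ is in class \textup{(A)}, \textup{(D)} or \textup{(F)}.
\end{enumerate}
In particular, $R$ has bounded but infinite CM type if and only if $\hat R$ is in one of these three classes. The exact bound is then $2$, $4$ or $6$, as specified in Proposition~\ref{descent}.
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) is Proposition~\ref{known}(1).

Assume (3). Choose a nonzerodivisor $t\in\m$. The total quotient rings of $R$ and $\hat R$ are $K=R[1/t]$ and $K'=\hat R[1/t]$, and $K/R\cong K'/\hat R$. Given a finite birational extension $S'$ of $\hat R$, put $S=S'\cap K$. Then $S/R\cong S'/\hat R$ has finite length, so $S$ is a finite birational extension of $R$ with $\hat S=S'$. It follows that $\hat R$ satisfies (DR). Now (4) follows from Proposition~\ref{known}(2) if $\hat R$ is reduced, and from Theorem~\ref{complete} if it is not.

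Assume (4). Then $\hat R$ satisfies (DR). If $\hat R$ is reduced, it has finite CM type, and so does $R$. Otherwise Theorem~\ref{complete} applies. This proves (5), and (5)$\Rightarrow$(1) is Proposition~\ref{descent}. Finally, finite CM type forces $\hat R$ to be reduced, so the two alternatives in (5) exclude each other.
\end{proof}

\section{Ascent, Brauer--Thrall, and failure of descent in higher dimensions}

Now let $(R,\m,k)$ be a CM local ring of any dimension $d$. Call an integer $g$ a \emph{bound for} $R$ if $\nu(M)\le g$ for every indecomposable MCM module $M$. We write $\Omega^dL$ for the $d$th syzygy in a minimal free resolution of $L$. It is MCM or zero. For a system of parameters $\x=x_1,\dots,x_d$ we put $\x^2=x_1^2,\dots,x_d^2$.

The idea of this section is to approximate an arbitrary MCM module, modulo a high power of $\m$, by a summand of a syzygy of a module of finite length. Takahashi \cite{Tak} used Koszul complexes in a similar way for modules that are free on the punctured spectrum.

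\begin{lemma}\label{koszul}
Let $M$ be MCM, let $\x$ be a system of parameters, and put $Z=\Omega^d(M/\x M)$. Then $M/\x M\mid Z/\x Z$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal free resolution of $M$. Its tensor product with the Koszul complex on $\x$ is the minimal free resolution of $M/\x M$. Modulo $\x$ the Koszul differential vanishes, so $F/\x F$, shifted by $d$, becomes a direct summand. Now take cokernels of the differentials from degree $d+1$ to degree $d$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that, for each $R$-module $L$ of finite length, $\Omega^dL$ is a direct summand of a finite direct sum of modules $G_i$ with $\nu(G_i)\le g$. Then $g$ is a bound for $\hat R$.
\end{prop}

\begin{proof}
Let $M$ be an indecomposable MCM $\hat R$-module. We first recall why $M/\m^nM$ is indecomposable for large $n$ (compare \cite{Gur}). The modules $\End(M/\m^nM)$ have finite length, and their inverse limit is the local ring $\End(M)$. By the Mittag-Leffler property, for large $n$ the rings $\End(M/\m^nM)$ and $\End(M)$ have the same image in $\End(\bar M)$. An idempotent endomorphism of $M/\m^nM$ is then $0$ or $1$ on $\bar M$, and hence is $0$ or $1$.

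Fix such an $n$ and a system of parameters $\x$ in $\m^n$. The module $L=M/\x M$ has finite length over $R$, and $\Omega^d_{\hat R}L$ is the completion of $\Omega^d_RL$. By Lemma~\ref{koszul} and the hypothesis, $M/\m^nM\mid\bigoplus_iG_i/\m^nG_i$. The Krull--Schmidt theorem gives $M/\m^nM\mid G_i/\m^nG_i$ for some $i$, so $\nu(M)\le g$.
\end{proof}

\begin{thm}\label{ascent}
Let $R$ be any CM local ring, and let $g$ be a bound for $R$.
\begin{enumerate}
\item $g$ is a bound for $\hat R$.
\item If $R$ is complete, then $g$ is a bound for the completion of $R_\p$, for every prime $\p$.
\item If $R$ is complete, then $g$ is a bound for the completion of the strict Henselization $R'$ of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
We check the hypothesis of Proposition~\ref{criterion} for $R$, $R_\p$ and $R'$. For $R$ it is immediate.

For $R_\p$ we argue as in \cite[Theorem 2.1]{HL}. Write an MCM $R_\p$-module as $N_\p$. By \cite{AB} there is an exact sequence $0\to Y\to X\to N\to0$ of $R$-modules, with $X$ MCM and $Y$ of finite injective dimension. It splits at $\p$, because $N_\p$ is MCM. So $N_\p\mid X_\p$, and $X$ is a direct sum of modules with at most $g$ generators.

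The ring $R'$ is a directed union of finite \'etale local $R$-algebras $R_i$. An $R'$-module of finite length has the form $L'=R'\otimes_{R_i}L$, for some $i$ and some $R_i$-module $L$ of finite length. The module $Z=\Omega^d_{R_i}L$ is MCM or zero over $R$, and $Z\mid R_i\otimes_RZ$ over $R_i$ by separability. Thus $\Omega^d_{R'}L'=R'\otimes_{R_i}Z$ is a direct summand of $R'\otimes_RZ$, as required.
\end{proof}

Next we need a version of Maranda's lifting argument (compare \cite[Chapter 6]{Yos}). For a module $N$, put $N[i]=N/(x_1^2,\dots,x_i^2)N$. Call $\x$ \emph{adapted} to a pair $(M,N)$ if, for $1\le i\le d$, each element of $\Ext^1_R(M,N[i-1])$ killed by $x_i^2$ is killed by $x_i$.

\begin{lemma}\label{lift}
Let $M$ and $N$ be MCM, and let $\x$ be a system of parameters.
\begin{enumerate}
\item If $\ell(M/\x^2M)=\ell(N/\x^2N)$, then every surjection $M\to N$ is an isomorphism.
\item If $\x$ is adapted to $(M,N)$, then every map $M/\x^2M\to N/\x^2N$ agrees modulo $\x$ with a map $M\to N$. If moreover $M/\x^2M\cong N/\x^2N$, then $M\cong N$.
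\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N'$ is the kernel, then $0\to N'\to M\to N\to0$ remains exact modulo $\x^2$, since $\x^2$ is $N$-regular. So $N'/\x^2N'=0$.

(2) Let $f\colon M\to N[i]$. Since $x_i$ is regular on $N[i-1]$, the obstruction to lifting $f$ to $N[i-1]$ is an element $\delta\in\Ext^1(M,N[i-1])$ killed by $x_i^2$. The obstruction to lifting the induced map $M\to N[i-1]/x_iN[i-1]$ is $x_i\delta$, which is zero. So $f$ agrees modulo $x_i$ with a map $M\to N[i-1]$. Apply this for $i=d,\dots,1$. The last assertion follows from Nakayama's lemma and (1).
\end{proof}

Dieterich and Yoshino proved their Brauer--Thrall theorem \cite[Chapter 6]{Yos} by applying the Harada--Sai lemma along Auslander--Reiten sequences. For a non-isolated singularity this argument fails on the category of all MCM modules. We run it in a smaller category that admits approximations, in the spirit of \cite{AS}. For Brauer--Thrall theorems with a different measure of size, see \cite{FMS}.

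\begin{prop}\label{level}
Let $R$ be complete, with a bound $g$.
\begin{enumerate}
\item Fix a system of parameters $\x$. Let $\cD$ consist of the direct summands of the modules $R^j\oplus\Omega^dL$ with $j\ge0$ and $\x L=0$. Then $\cD$ contains only finitely many indecomposables up to isomorphism.
\item For each $n$, the modules $M/\m^nM$, with $M$ indecomposable and MCM, form finitely many isomorphism classes.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $d=0$ this is the classical Brauer--Thrall theorem for Artin algebras, so let $d\ge1$. Since $\Ext^1(\Omega^dL,-)=\Ext^{d+1}(L,-)$, the sequence $\x$ kills $\Ext^1(D,-)$ for each $D\in\cD$. Thus $D$ is free on the punctured spectrum, and $\x$ is adapted to $(D,D)$. If $D$ is indecomposable, then so is $D/\x^2D$. Indeed, by Lemma~\ref{lift} an idempotent endomorphism of $D/\x^2D$ agrees on $\bar D$ with an element of the local ring $\End(D)$, so it is $0$ or $1$.

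\textbf{Step 1.} \emph{Each module $N$ has a $\cD$-approximation}, that is, a map $D'\to N$ with $D'\in\cD$ through which every map from $\cD$ to $N$ factors. By \cite{AB} there is a map from an MCM module to $N$ through which all maps from MCM modules factor. So we may assume that $N$ is MCM. For $\x L=0$ we have
\[
\Hom(\Omega^dL,N)\twoheadrightarrow\Ext^d(L,N)\cong\Hom(L,N/\x N).
\]
The isomorphism is natural in $L$ \cite[Lemma 1.2.4]{BH}, and maps in the kernel of the surjection factor through free modules. Choose $\gamma\colon\Omega^d(N/\x N)\to N$ corresponding to the identity of $N/\x N$. If $f\colon\Omega^dL\to N$ corresponds to $h\colon L\to N/\x N$, then $f-\gamma\circ\Omega^dh$ factors through a free module. Hence $\gamma$, together with a surjection $R^j\to N$, is a $\cD$-approximation.

\textbf{Step 2.} \emph{For each indecomposable $D\in\cD$ there is a map $D^+\to D$ in $\cD$, not a split surjection, through which every non-isomorphism from an indecomposable in $\cD$ to $D$ factors.} If $D=R$, compose the inclusion $\m\subset R$ with a $\cD$-approximation of $\m$. Otherwise, since $D$ is free on the punctured spectrum, there is an Auslander--Reiten sequence $0\to\tau D\to E\to D\to0$ of MCM modules \cite[Theorem 3.4]{Yos}. Compose $E\to D$ with a $\cD$-approximation of $E$.

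\textbf{Step 3.} Let $\mathcal S_0$ be the set of isomorphism classes of indecomposable summands of a fixed $\cD$-approximation of $k$. Let $\mathcal S_{j+1}$ be the corresponding set for the modules $D^+$ with $D\in\mathcal S_j$. All these sets are finite. Put $l=g\,\ell(R/\x^2R)$ and $r=2^l$.

Suppose that an indecomposable $X\in\cD$ is not in $\mathcal S_0\cup\dots\cup\mathcal S_r$. Factor a surjection $X\to k$ through the approximation of $k$, and then apply Step 2 repeatedly. At each stage pass to an indecomposable summand for which the composite stays non-zero. We obtain maps
\[
X\to D_r\to\dots\to D_1\to D_0\to k,\qquad D_j\in\mathcal S_j,
\]
with non-zero composite, such that no $D_{j+1}\to D_j$ is an isomorphism. Modulo $\x^2$, the $D_j$ are indecomposable of length at most $l$. The maps between them remain non-isomorphisms, by Lemma~\ref{lift}(1), and their composite remains non-zero. But by the Harada--Sai lemma such a chain has fewer than $2^l$ terms \cite[\S4]{survey}. This contradiction proves (1).

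(2) Take $\x$ in $\m^n$. By Lemma~\ref{koszul}, $M/\m^nM\mid Z/\m^nZ$ for some $Z\in\cD$. By (1) and the Krull--Schmidt theorem, $M/\m^nM$ is a direct sum of at most $g$ modules from a fixed finite list.
\end{proof}

The Dieterich--Yoshino proof needs a single system of parameters that kills $\Ext^1(M,-)$ for all MCM modules $M$. Their hypotheses on $k$ and on the characteristic serve to produce one. Kimura's results on cohomology annihilators (see \cite[\S3]{DKLO}) now supply such a system for any complete CM isolated singularity, and so offer another route to the complete case of the next theorem. The proof below does not need them.

\begin{thm}\label{BT}
A CM local ring $R$ has finite CM type if and only if $R$ has bounded CM type and $\hat R$ has at most an isolated singularity.
\end{thm}

\begin{proof}
The ``only if'' part follows from the facts recalled in the introduction. For the converse we may assume that $R$ is complete, by Theorem~\ref{ascent} and descent of finite CM type.

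Suppose there are infinitely many indecomposable MCM modules. By Proposition~\ref{level}(2) there are infinite sets $\mathcal I_1\supseteq\mathcal I_2\supseteq\cdots$ of their isomorphism classes, and modules $L_n$, such that $N/\m^nN\cong L_n$ for all $N\in\mathcal I_n$. Choose isomorphisms $L_{n+1}/\m^nL_{n+1}\cong L_n$ and put $M=\varprojlim L_n$. Then $M$ is finitely generated, and $M/\m^nM\cong L_n$.

Let $\mathfrak q$ be a parameter ideal. For each $j$, the equality
\[
\ell(N/\mathfrak q^jN)=\tbinom{j+d-1}{d}\,\ell(N/\mathfrak qN)
\]
holds for every MCM module $N$. It involves only $N/\m^nN$ for a large $n$, so it holds for $M$ too. Thus $\e(\mathfrak q,M)=\ell(M/\mathfrak qM)$, and $M$ is MCM \cite[\S4.7]{BH}.

Since $R$ has at most an isolated singularity, $M$ is free on the punctured spectrum. So some system of parameters $\x$ kills $\Ext^1(M,-)$. Choose $n$ with $\m^n\subseteq\x^2R$. By Lemma~\ref{lift}, every member of the infinite set $\mathcal I_n$ is isomorphic to $M$, a contradiction.
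\end{proof}

For complete rings of countable CM type, Huneke and Leuschke \cite{HL} showed that the singular locus has dimension at most one. We prove the same for bounded type, and then use it to deduce countability.

\begin{prop}\label{sing}
If $R$ is complete and has bounded CM type, then its singular locus has dimension at most one.
\end{prop}

\begin{proof}
The map in Theorem~\ref{ascent}(3) is flat and local, so it cannot lower the dimension of the singular locus. We may therefore assume that $k$ is infinite.

Suppose $R_\p$ is singular and $B=R/\p$ has dimension two. Let $F$ be a free resolution of $B$ over $R$, and put $C=F\otimes_RB$. Then $H_{d+1}(C)_\p=\Tor^{R_\p}_{d+1}(B_\p,B_\p)\neq0$. So there are a cycle $z\in C_{d+1}$ and a linear form $\varphi\colon C_{d+1}\to B$, vanishing on boundaries, with $c:=\varphi(z)\ne0$. For an ideal $I$ of $B$ put
\[
J(I)=\ann_BH_{d+1}(C/IC)=\ann_B\Tor_1^R(\Omega^d_R(B/I),B).
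\]
Clearly $I\subseteq J(I)$. If $a\in J(I)$, then $az$ is a boundary modulo $IC$, and applying $\varphi$ gives $ac\in I$. Hence $cJ(I)\subseteq I$.

The normalization $B'$ of $B$ is a module-finite, two-dimensional CM local ring. By Krull's intersection theorem, $B$ has a system of parameters $s,t$ with $c\notin(s,t)B'$. Let $\lambda$ run through a set of representatives of $k$ in $B$, and put $I_\lambda=(s+\lambda t,\,t^2)$. These ideals all contain $(s,t)^2$, so one system of parameters of $R$ kills every $B/I_\lambda$. The ideal $J(I_\lambda)$ depends only on which indecomposables occur in $\Omega^d_R(B/I_\lambda)$. By Proposition~\ref{level}(1), $J(I_\lambda)=J(I_\mu)$ for some $\lambda\ne\mu$.

Then $cI_\mu\subseteq I_\lambda$. As $\mu-\lambda$ is a unit, $ct\in(s+\lambda t,\,t^2)$. Since $s+\lambda t,\,t$ is a regular sequence in $B'$, we get $c\in(s,t)B'$, a contradiction.
\end{proof}

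\begin{thm}\label{countable}
Let $R$ be any CM local ring of bounded CM type. Then the singular locus of $\hat R$ has dimension at most one, and $(\hat R)_\p$ has finite CM type for every non-maximal prime $\p$ of $\hat R$. Moreover, $R$ and $\hat R$ have countable CM type.
\end{thm}

\begin{proof}
Completion is injective on isomorphism classes, so by Theorem~\ref{ascent} we may assume that $R$ is complete. By Proposition~\ref{sing} the singular locus, which is closed, contains only finitely many non-maximal primes $\p$. For each of them $R_\p$ is an excellent isolated singularity, so its completion is an isolated singularity too. That completion has finite CM type by Theorems~\ref{ascent}(2) and \ref{BT}. Hence so does $R_\p$.

We can therefore choose an $R$-module $G$ such that, for every non-maximal prime $\p$, each MCM $R_\p$-module is a direct summand of some $G_\p^j$. For an MCM module $N$, consider the ideal of all $a\in R$ such that multiplication by $a$ on $N$ factors through some $G^j$. It lies in no non-maximal prime, so it contains a power of $\m$. Fix a system of parameters $z_1,\dots,z_d$. Let $\mathcal C_h$ be the set of isomorphism classes of indecomposable MCM modules for which this ideal contains $z_1^h,\dots,z_d^h$. It suffices to show that $\mathcal C_h$ is countable for each $h\ge1$.

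Fix $M\in\mathcal C_h$. Given $x_1,\dots,x_{i-1}$, choose $q$ such that $z_i^q$ kills the $z_i$-power torsion of $\Ext^1(M,G[i-1])$, and put $x_i=z_i^{q+h}$. For $N\in\mathcal C_h$, multiplication by $z_i^h$ on $\Ext^1(M,N[i-1])$ factors through a direct sum of copies of $\Ext^1(M,G[i-1])$. So $x_i$ kills the $z_i$-power torsion of $\Ext^1(M,N[i-1])$. Thus $\x$ is adapted to $(M,N)$ for \emph{every} $N\in\mathcal C_h$.

By Lemma~\ref{lift}, there is an $n$ such that $M$ is the only $N\in\mathcal C_h$ with $N/\m^nN\cong M/\m^nM$. By Proposition~\ref{level}(2), a given $n$ can serve in this way for only finitely many $M\in\mathcal C_h$. Hence $\mathcal C_h$ is countable.
\end{proof}

It remains to consider descent. We use Heitmann's theorem \cite{Heit}: a complete local ring of depth at least two, in which no non-zero integer is a zerodivisor, is the completion of a local unique factorization domain. In \cite[Example 3.5]{LW} this theorem is applied to a normal surface singularity, to show that the completion of an indecomposable module can have many summands. Theorem~\ref{BT} shows that no normal surface singularity can yield a counterexample to descent. We apply the same idea to a non-normal one, with the Picard group of the punctured spectrum in place of the class group.

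\begin{thm}\label{nodescent}
There is a two-dimensional CM local domain $R$ such that $\hat R$ has bounded CM type, while $R$ has indecomposable MCM modules of every positive rank.
\end{thm}

\begin{proof}
The two-dimensional $(A_\infty)$ singularity $T=\mathbb C[[x,y,z]]/(xy)$ has bounded CM type \cite{LWhyp}, \cite[Theorem 3.1]{survey}. Let $R$ be a local unique factorization domain with $\hat R=T$, and let $U$ be the punctured spectrum of $T$.

For $n\ge1$, the ideals $I_n=(x,z^n)$ and $J_n=(y,z^n)$ of $T$ are MCM, since they define one-dimensional CM rings. Put $J=J_1$. The only points of $U$ containing $z$ are $P=(x,z)$ and $P'=(y,z)$. At $P$ we have $x=0$, and $I_n$ and $J_n$ are generated by $z^n$ and by the unit $y$. The situation at $P'$ is symmetric. So these ideals are invertible on $U$, and
\[
J_n|_U\cong(J|_U)^{\otimes n},\qquad I_n|_U\otimes J_n|_U\cong\mathcal O_U .
\]
An MCM $T$-module is the module of sections of its restriction to $U$. Hence $I_n$ and $J_n$ have endomorphism ring $T$ and are indecomposable. Also $J_n|_U$ is non-trivial, since $J_n$ is not principal.

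Fix $n\ge1$, and let $M=I_ne_0\oplus Je_1\oplus\dots\oplus Je_n\subset T^{n+1}$. We claim that $M$ is extended from $R$. Consider the elements
\[
s_1=z^ne_0+ze_1,\qquad s_i=ye_{i-1}+ze_i\quad(2\le i\le n).
\]
They are linearly independent in the fiber of $M$ at every point of $U$. This is clear where $z$ is a unit. At $P'$ their images are those of $ze_1,\dots,ze_n$. At $P$ their images are those of $z^ne_0,ye_1,\dots,ye_{n-1}$. So they give an exact sequence
\[
0\to T^n\to M\to C\to0,
\]
in which $C$ has positive depth and $C|_U\cong\det(M|_U)\cong\mathcal O_U$. Thus $C$ embeds in $T$ with finite colength, and $C\cong\hat{\mathfrak a}$ for an ideal $\mathfrak a$ of finite colength in $R$. The module $\Ext^1_R(\mathfrak a,R^n)$ has finite length, so it equals its completion $\Ext^1_T(C,T^n)$. The sequence above is therefore the completion of a sequence of $R$-modules. Hence $M\cong\hat N$ for an MCM $R$-module $N$ of rank $n+1$.

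Suppose $N$ decomposes. By the Krull--Schmidt theorem over $T$, some summand $N'$ has completion $J^{\oplus j}$ with $j\ge1$. Since $R$ is a two-dimensional unique factorization domain, $N'$ is locally free on the punctured spectrum of $R$ and has trivial determinant there. Pulling back to $U$, we find that $J_j|_U$ is trivial, which is false. So $N$ is indecomposable. Rank one is attained by $R$ itself.
\end{proof}

The ring just constructed is not excellent, since it is normal and its completion is not. Descent does hold in dimension one (Theorem~\ref{summary}), for Henselian rings \cite[Proposition 3.1]{LW}, and when $\hat R$ has an isolated singularity (Theorem~\ref{BT}). We do not know whether it holds for all excellent rings. By Theorem~\ref{countable}, a counterexample would have a one-dimensional singular locus.

\end{document}
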